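# Convergent strong-coupling expansion for trapped bosons on a square lattice at all nonzero temperatures, including superfluid regions

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the finite-temperature strong-coupling expansion about the mean-field solution of the trapped Bose Hubbard model to arbitrary order. On the square lattice we prove that it converges to the exact density at every site, for every $T>0$ and every $t/U$, in normal and superfluid regions alike. The expansion is kept as a ratio of two series, with bonds restricted to a distance of order $\sqrt N$ from the site. The error at order $N$ is then at most $CN^{-\eta/2}$ for any $\eta<T/(8\pi t n_*)$, where $n_*$ is an explicit bound on the filling. The constant $C$ does not depend on the site, the trap or the size of the lattice. The main step is to show that changing the Hamiltonian beyond a distance $r$ changes local averages by at most $Cr^{-\eta}$. We also obtain error bounds for the local density approximation and for the entropy per particle.

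## I. Introduction

Ultracold bosons in a deep optical lattice realize the Bose Hubbard model [1,2], and their density can be imaged site by site [3]. In a trap, one cloud contains both normal and superfluid rings. A calculation that benchmarks such images must be reliable in all of them at once.

The strong-coupling expansion about the atomic limit describes the normal phase [4]. Gupta, Krishnamurthy and Freericks [5] included superfluid regions by expanding about the inhomogeneous mean-field solution instead. They worked to second order and found good agreement with quantum Monte Carlo and with experiment. Degenerate perturbation theory [6] and cluster mean-field theory [7] are related approaches. None of these works bounds its error. In a superfluid ring two occupation numbers are nearly degenerate and $T$ is of order $t$, so a small $t/U$ does not make the higher orders small.

Rigorous expansions are known at high temperature or weak hopping [8,9] and inside the Mott lobes [10], all away from the superfluid. A recent quantum algorithm applies at any coupling, but its proven running time is exponential in the number of sites [11]. The closest result to ours is due to Heeney, Lis, Ryan and Ueltschi [12]. For the spin-1/2 XY model, that is, hard-core bosons, they bound the effect of a boundary on a local average by the two-point function *summed over the boundary*. This gives a unique thermodynamic limit when correlations decay exponentially. In two dimensions the sum is small only for decay faster than $1/r$, which excludes the Kosterlitz-Thouless phase.

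In this paper, we bound the effect of a boundary by the order parameter that it induces at the observation point, with no sum over the boundary. In two dimensions this order parameter decays at every $T>0$. It follows that the expansion of Ref. [5], summed as described below, converges at every site and uniformly in the size of the trap. To our knowledge, this is the first error bound for the expansion that holds in superfluid regions.

Several ingredients come from earlier work. We use the Lee-Yang theory of quantum spins [13,14] and of stable polynomials [15,16], and we approximate an unbounded variable by many spins, as Simon and Griffiths did [17]. Our bound on connected correlations is an analog of the classical inequalities of Lebowitz and Newman [18]. The decay of the order parameter follows by the method of McBryan and Spencer and of Koma and Tasaki [19]; absence of condensation in this model is known [20]. The idea that vanishing magnetization forces uniqueness comes from classical ferromagnets [21], where it rests on a monotonicity that is not available here. We use a sum rule in its place.

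Section II defines the model and bounds its local density. Section III sets up the expansion and states the two theorems. Section IV derives the correlation inequalities, and Sec. V proves the theorems and compares them with the local density approximation (LDA). Section VI treats the entropy per particle, and Sec. VII concludes.

## II. The Trapped Model And Its Local Density

On a finite subset $\Lambda$ of the square lattice, consider

$$
H=-\sum_{\langle ij\rangle}t_{ij}(b_i^\dagger b_j+b_j^\dagger b_i)+\sum_j\Big[\frac{U_j}{2}n_j(n_j-1)-\mu_jn_j-h_j(b_j+b_j^\dagger)\Big]. \tag{1}
$$

We set $k_B$ and the lattice constant to one, and write $\beta=1/T$ and $Z=\mathrm{Tr}\,e^{-\beta H}$. The trapped gas has $t_{ij}=t$, $U_j=U$, $h_j=0$ and $\mu_j=\mu-t|j|^2/r_d^2$, where $r_d$ is the trap size. The sources $h_j$ are needed for the mean-field decoupling and in the proofs. There is no cutoff on the occupation numbers.

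Fix $T,U,t>0$ and a real $\mu$. Let $n_*=n_*(t)$ be the positive root of the first equation below, and define $\eta_*$ by the second:

$$
Un_*^2=(U+\mu+4t)\,n_*+T,\qquad \eta_*(t)=\frac{T}{8\pi t\,n_*}. \tag{2}
$$

Let $\mathcal A(t)$ be the class of Hamiltonians (1) with

$$
U_j\ge U,\quad \mu_j\le\mu,\quad 0\le t_{ij}\le t,\quad h_j\ge0,\quad \sum_i t_{ij}+\frac{h_j}{\sqrt{n_*}}\le4t . \tag{3}
$$

This class contains the trapped gas for every $r_d$ and $\Lambda$. It is convex, and it is closed under lowering any $t_{ij}$ or $h_j$. Since $n_*$ increases with $t$, it also has some *slack*. For $t'>t$ there is a $\delta>0$ such that multiplying each $t_{ij}$ by at most $1+\delta$, and raising each $h_j$ by at most $\delta t$, maps $\mathcal A(t)$ into $\mathcal A(t')$.

A label $a=(j,\tau,\sigma)$ stands for $B_a=b_j^\dagger(\tau)$ if $\sigma=+1$ and for $B_a=b_j(\tau)$ if $\sigma=-1$, with imaginary time $0\le\tau\le\beta$. For a list $A$ of labels, $\langle B_A\rangle$ is the time-ordered thermal average of their product. Operators at equal times keep their listed order. Since $H$ is real, $m_j\equiv\langle b_j\rangle=\langle b_j^\dagger\rangle$.

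We often use the Dyson series in the hopping and the sources, written in the occupation basis. Its terms are nonnegative when $t_{ij},h_j\ge0$. For any $\kappa$, the diagonal part of $H$ is at least $\kappa\sum_jn_j$ minus a constant. Each term is therefore dominated by the corresponding term for an ideal gas with a large negative chemical potential. So the series converge absolutely for all complex hoppings and sources, with any operators inserted, and they may be differentiated term by term. We also use the convexity inequality

$$
\ln Z'-\ln Z\le\beta\langle H-H'\rangle', \tag{4}
$$

where primes refer to $H'$.

**Lemma 1.** *For $H\in\mathcal A(t)$, with $\Gamma=\sqrt{n_*+1}$,*

$$
\langle n_j\rangle\le n_*,\qquad 0\le\langle B_a\rangle\le\Gamma,\qquad 0\le\langle B_aB_b\rangle\le\Gamma^2 . \tag{5}
$$

*Proof.* Put $\nu_j=\langle n_j\rangle$ and $g_j(\tau)=\langle b_j^\dagger(\tau)b_j\rangle$. In the eigenbasis of $H$, $g_j$ is a positive sum of exponentials, so it is convex. Its end values are $\nu_j$ and $\nu_j+1$. Hence

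$$
T\ge g_j'(0)=U_j\langle n_j(n_j-1)\rangle-\mu_j\nu_j-\sum_it_{ij}\langle b_i^\dagger b_j\rangle-h_jm_j .
$$

The Schwarz inequality then gives

$$
U\nu_j^2\le T+(U+\mu)\nu_j+\sum_it_{ij}\sqrt{\nu_i\nu_j}+h_j\sqrt{\nu_j}. \tag{6}
$$

Take the site with the largest density $\nu$. If $\nu>n_*$, then Eqs. (3) and (6) give $U\nu^2\le T+(U+\mu+4t)\nu$, which contradicts Eq. (2).

Convexity now gives $g_j(\tau)\le\Gamma^2$ for all $\tau$. By the Schwarz inequality for the trace, every two-point function is at most the geometric mean of two such values. Finally, $m_j^2\le\nu_j$. ∎

## III. Expansion About The Mean Field Solution At Arbitrary Order

### A. The perturbation technique

Let $H\in\mathcal A(t)$ have no sources. Choose numbers $0\le\psi_j\le\sqrt{n_*}$, and set $\phi_j=\sum_it_{ij}\psi_i$ and $\tilde b_j=b_j-\psi_j$. As in Ref. [5], $H$ equals $\sum_jH_{0j}+\sum_{\langle ij\rangle}V_{ij}$ up to a constant, where

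$$
H_{0j}=\frac{U_j}{2}n_j(n_j-1)-\mu_jn_j-\phi_j(b_j+b_j^\dagger),\qquad V_{ij}=-t_{ij}(\tilde b_i^\dagger\tilde b_j+\tilde b_j^\dagger\tilde b_i). \tag{7}
$$

The natural choice is a nonnegative self-consistent solution, $\psi_j=\langle b_j\rangle_0$, where the subscript denotes an average with $\sum_jH_{0j}$. Such a solution is always allowed. Indeed, Eq. (6) applies to each $H_{0j}$ with $\phi_j$ as the source, and $\phi_j\le4t\max_i\langle n_i\rangle_0^{1/2}$. Taking the most occupied site gives $\psi_j^2\le\langle n_j\rangle_0\le n_*$.

Let $Q_r$ be the set of sites of $\Lambda$ with $|j-x|_\infty\le r$, a square centered on a chosen site $x$. Let $O$ be a product of $k$ creation and annihilation operators on sites of $Q_\ell$. The main example is $O=n_x$. For $r\ge\ell$, define

$$
H_r(\lambda)=\sum_{j\in Q_r}H_{0j}+\lambda V,\qquad V=\sum_{\langle ij\rangle\subset Q_r}V_{ij}. \tag{8}
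$$

Write $\mathrm{Tr}\,Oe^{-\beta H_r(\lambda)}=\sum_lW_l\lambda^l$ and $\mathrm{Tr}\,e^{-\beta H_r(\lambda)}=\sum_lZ_l\lambda^l$. The coefficients are the usual strong-coupling integrals,

$$
W_l=(-1)^lZ_0\int_0^\beta d\tau_l\cdots\int_0^{\tau_2}d\tau_1\,\langle V(\tau_l)\cdots V(\tau_1)\,O\rangle_0 , \tag{9}
$$

and $Z_l$ is the same expression with $O=1$. Each integrand is a sum of products of single-site averages. The approximation of order $N$ is

$$
O^{[N,r]}=\frac{W_0+W_1+\dots+W_N}{Z_0+Z_1+\dots+Z_N}. \tag{10}
$$

We do not expand this ratio again in $\lambda$. If one does so, with $O=n_x$ and self-consistent $\psi$, the terms through second order involve only bonds attached to $x$. They are the density formula of Ref. [5].

### B. Results and analysis

Fix any $0<\eta<\eta_*(t)$. From now on, $C$, $c$ and $r_0$ denote positive constants that depend only on $T,U,\mu,t,\eta$, on $\ell$ and on the number of operators involved. They do not depend on $\Lambda$, $x$, $\psi$ or the individual parameters in Eq. (1). The value of $C$ may change from line to line.

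**Theorem 1 (convergence).** *Let $H\in\mathcal A(t)$ have no sources. For $r\ge r_0$ and $N\ge cr^2$,*

$$
\big|O^{[N,r]}-\langle O\rangle\big|\le Cr^{-\eta}. \tag{11}
$$

*In particular, $r=\lfloor\sqrt{N/c}\rfloor$ gives an error of at most $CN^{-\eta/2}$ for $N\ge cr_0^2$.*

**Theorem 2 (locality).** *Let $H,H'\in\mathcal A(t)$ have the same sites, the same $U_j$ and $\mu_j$, and the same $t_{ij}$ inside $Q_r$. Suppose that neither has sources in $Q_{r-1}$. Then, whatever they are elsewhere,*

$$
\big|\langle O\rangle_H-\langle O\rangle_{H'}\big|\le Cr^{-\eta}. \tag{12}
$$

Neither theorem assumes that $t/U$ or $t/T$ is small, or anything about the phase. The potential may be harmonic, periodic or disordered. The order needed for a given accuracy does not grow with the trap. The choice of $\psi$ affects the low orders but not the limit.

The guaranteed rate is slow. For $t/U=0.02084$ and $\beta U=24$, as in Ref. [5], and $\mu=1.5U$, Eq. (2) gives $n_*\approx2.6$ and $\eta_*\approx0.03$. We have not optimized $C$, and Eq. (11) is not a numerical error bar for the second-order result.

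## IV. Correlation Inequalities For Repulsive Bosons

### A. Zeros of the generating polynomial

A polynomial is *stable* if it has no zeros when all its variables have positive imaginary part, or if it vanishes identically. We call it *right-stable* if the same holds with positive real part. We need three standard facts, all found in Ref. [16].

1. Stability survives rescaling a variable by a positive number, identifying two variables, setting a variable to a real value, and taking limits at bounded degree (Lemma 2.4 there and Hurwitz's theorem).
2. If $P_0+P_1z+P_2w+P_3zw$ is right-stable, where the $P$'s are polynomials in other variables, then $P_0+P_3$ is right-stable. This is the Lieb-Sokal lemma [15] (Lemma 3.2 of Ref. [16]), rotated to the right half plane and evaluated at $z=0$.
3. Let a polynomial be symmetric and of degree at most one in each of $z_1,\dots,z_M$. Its value at any points of an open half plane equals its value at $z_1=\dots=z_M=\zeta$ for some $\zeta$ in that half plane. This is the Grace-Walsh-Szegő theorem (Theorem 4.1 there).

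For a list of $k$ labels, define the time-ordered average

$$
p(\xi)=\Big\langle\prod_a(1+\sigma_a\xi_aB_a)\Big\rangle . \tag{13}
$$

It has real coefficients and degree at most one in each $\xi_a$, and $p(0)=1$.

**Lemma 2.** *For $H\in\mathcal A(t)$, the polynomial $p$ is stable.*

This is a Lee-Yang property of the kind studied for spins in Refs. [13,14]. We prove the form needed here, for bosons with insertions at several times.

*Proof.* Replace each site by $M$ qubits restricted to their symmetric subspace, with states $|n\rangle$, $0\le n\le M$. Replace $b_j$ by $c_j=M^{-1/2}\sum_\alpha\sigma^-_{j\alpha}$ and keep the diagonal energy $E_j(n)=U_jn(n-1)/2-\mu_jn$. Then

$$c_j|n\rangle=\sqrt{n\,[1-(n-1)/M]}\;|n-1\rangle .$$

These matrix elements increase to $\sqrt n$. By dominated convergence of the Dyson series, all averages tend to the bosonic ones as $M\to\infty$.

To an operator $G$ on the qubits, attach the polynomial $\sum_{S,S'}\langle S|G|S'\rangle z^Sw^{S'}$. Here $S$ and $S'$ are sets of occupied qubits and $z^S=\prod_{\alpha\in S}z_\alpha$. Multiplying operators, or taking a trace, applies the operation in fact 2 once for each qubit. It therefore preserves right-stability. We now check each factor of a Trotter product with time step $\epsilon$.

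The identity has the polynomial $I=\prod_\alpha(1+z_\alpha w_\alpha)$. The factors $1+fc_j^\dagger$, $1+gc_j$ and $1+\epsilon t_{ij}c_i^\dagger c_j$ have the polynomials $I(1+fu_j)$, $I(1+gv_j)$ and $I(1+\epsilon t_{ij}u_iv_j)$, where

$$
u_j=\frac1{\sqrt M}\sum_{\alpha\in j}\frac{1}{z_\alpha^{-1}+w_\alpha},\qquad v_j=\frac1{\sqrt M}\sum_{\alpha\in j}\frac{1}{w_\alpha^{-1}+z_\alpha}.
$$

Both $u_j$ and $v_j$ have positive real part when all $z_\alpha$ and $w_\alpha$ do. A product of two numbers with positive real part is never a negative real number. So all these polynomials are right-stable, with $f$ and $g$ counted as variables.

The remaining factor is $\sum_ne^{-\epsilon E_j(n)}|n\rangle\langle n|$. Apply fact 3 first to the $z$'s and then to the $w$'s. It then suffices that

$$
\sum_n\binom Mn e^{-\epsilon E_j(n)}u^n
$$

have only negative zeros. This is a theorem of Laguerre, and it has a short proof. Suppose $F(u)$ has only negative zeros, positive coefficients and degree $M$, and let $0<\theta<\pi/2M$. For nonreal $u$, the numbers $F(ue^{i\theta})$ and $F(ue^{-i\theta})$ have different moduli, factor by factor. Their sum therefore has only real zeros. Its coefficients are those of $F$ times $2\cos n\theta>0$, so the zeros are negative. Start from $(1+u)^M$ and repeat this step $L$ times with $\theta^2=\epsilon U_j/L$. As $L\to\infty$ we obtain the multiplier $e^{-\epsilon U_jn^2/2}$. The rest of $E_j$ only rescales $u$. This is where $U_j>0$ is essential.

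Now give every source factor and every inserted factor in the Trotter product its own variable: $f$ for creation and $g$ for annihilation. The trace $P(f,g)$ is right-stable. All other factors conserve particle number, so each monomial of $P$ has equal degrees in the $f$'s and the $g$'s. Hence $P(f,-g)=P(-if,-ig)$, which is stable.

In $P(f,-g)$, set the source variables to the real values $f=\epsilon h_j$ and $g=-\epsilon h_j$. Divide by the constant term, let $\epsilon\to0$, and then let $M\to\infty$. The result is $p$, which is stable by fact 1. ∎

### B. Connected correlations

Define the signed connected two-point function

$$
D_{ab}=-\sigma_a\sigma_b\big(\langle B_aB_b\rangle-\langle B_a\rangle\langle B_b\rangle\big). \tag{14}
$$

**Lemma 3.** *For $H\in\mathcal A(t)$ we have $D_{ab}\ge0$. For any two lists $A$ and $A'$ of labels, $\langle B_A\rangle\le C$ and*

$$
\big|\langle B_AB_{A'}\rangle-\langle B_A\rangle\langle B_{A'}\rangle\big|\le C\sum_{a\in A}\sum_{b\in A'}D_{ab}. \tag{15}
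$$

*Proof.* Form $p$ from all $k$ labels in the two lists. For $u\in[0,1]^k$, the polynomial $s\mapsto p(su)$ is stable and real. It therefore equals $\prod_l(1+s\gamma_l)$ with real $\gamma_l$. Its first two coefficients are bounded by Lemma 1, which gives

$$\Big|\sum_l\gamma_l\Big|\le k\Gamma,\qquad \sum_l\gamma_l^2\le2k^2\Gamma^2 .$$

With $\rho=1/(2k\Gamma)$, it follows that

$$
0<p\le e^{1/2}\quad\text{on }[0,\rho]^k . \tag{16}
$$

Each coefficient of $p$ is a finite difference of its values at the corners of this cube. This proves $\langle B_A\rangle\le C$.

Choose subsets $S\subset A$ and $S'\subset A'$. Let $q(s,s')$ be $p$ with $\xi_a=s$ on $S$, $\xi_b=s'$ on $S'$, and the other variables zero. Then $q$ is stable, and it is positive on $[0,\rho]^2$. When $s$ and $s'$ lie in the upper half plane, factoring $q$ in $s$ shows that $\mathrm{Im}(-\partial_sq/q)\ge0$. By fact 1 and continuity, this remains true for real $s\in[0,\rho]$.

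For such $s$, the function $-\partial_sq/q$ is real and rational in $s'$, with nonnegative imaginary part in the upper half plane. Any such function has the form

$$
\alpha+\alpha's'+\sum_l\frac{\omega_l}{y_l-s'},\qquad \alpha',\omega_l\ge0,
$$

with real poles $y_l$. Here the poles lie outside $[0,\rho]$. Its derivative is

$$
\mathcal G(s,s')\equiv-\partial_s\partial_{s'}\ln q=\alpha'+\sum_l\frac{\omega_l}{(y_l-s')^2}.
$$

Term by term, $0\le\mathcal G(s,s')\le4\,\mathcal G(s,0)$ for $0\le s'\le\rho/2$. Exchanging the roles of $s$ and $s'$ gives $\mathcal G(s,0)\le4\,\mathcal G(0,0)$ for $0\le s\le\rho/2$. Also

$$\mathcal G(0,0)=\sum_{a\in S}\sum_{b\in S'}D_{ab}.$$

Taking one label in each subset shows that $D_{ab}\ge0$.

Let $\mathcal D$ be the double sum in Eq. (15). Then $0\le\mathcal G\le16\mathcal D$ on $[0,\rho/2]^2$, and integration over this square gives

$$
0\le\ln\frac{q(\rho/2,0)\,q(0,\rho/2)}{q(\rho/2,\rho/2)}\le4\rho^2\mathcal D .
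$$

Together with Eq. (16), this bounds the polynomial $p(\xi_A,0)\,p(0,\xi_{A'})-p(\xi)$ by $4e\rho^2\mathcal D$ at every corner of $[0,\rho/2]^k$. Its coefficient of $\prod_a\xi_a$ is therefore at most $(4/\rho)^k\,4e\rho^2\mathcal D$ in modulus. Up to sign, that coefficient is the connected correlation in Eq. (15). ∎

### C. A sum rule

Consider the Dyson series for $Zm_y$, with $b_y$ inserted. In every term, the creation sources outnumber the annihilation sources by exactly one. Counting the two kinds gives

$$
\sum_jh_j\int_0^\beta d\tau\,\big[\langle b_j^\dagger(\tau)b_y\rangle-\langle b_j(\tau)b_y\rangle\big]=m_y .
$$

The disconnected parts cancel because $\langle b_j^\dagger\rangle=\langle b_j\rangle$. The same argument applies with $b_y^\dagger$ inserted. For any label $a$ at site $y$, we obtain the Ward identity

$$
\sum_jh_j\int_0^\beta d\tau\,\big[D_{a,(j,\tau,+)}+D_{a,(j,\tau,-)}\big]=m_y . \tag{17}
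$$

By Lemma 3, every term on the left is nonnegative. So the total correlation between $y$ and all the sites that carry sources is controlled by the single number $m_y$, however many such sites there are.

### D. Decay of the induced order parameter

**Lemma 4.** *Let $\eta<\eta_*(t)$. If $H\in\mathcal A(t)$ has no sources within Euclidean distance $R\ge1$ of $y$, then $m_y\le CR^{-\eta}$.*

*Proof.* We adapt the complex rotation of Ref. [19] to unbounded operators. Choose $t'>t$ with $\eta_*(t')\ge\eta$, and let $\delta$ be the corresponding slack. Put $n_*'=n_*(t')$ and $\kappa=T/(4\pi t'n_*')$. Choose $R_0\ge1$ with $\cosh(\kappa/R_0)\le1+\delta$. For $R\le R_0$ the claim follows from Lemma 1. Otherwise define

$$
\theta_j=\kappa\ln\frac{R}{\max(|j-y|,R_0)}\quad\text{for }|j-y|\le R,
$$

and $\theta_j=0$ elsewhere. Neighboring values differ by at most $\kappa/R_0$. For $v=j-y$ with $|v|\ge2$, the difference along direction $\alpha$ is at most $\kappa(|v_\alpha|+1)/(|v|-1)^2$. Summing the squares gives

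$$
\sum_{\langle ij\rangle}(\theta_i-\theta_j)^2\le2\pi\kappa^2\ln R+C . \tag{18}
$$

Let $\varepsilon=\delta t\,e^{\theta_y}$ and $Z_\varepsilon=\mathrm{Tr}\,e^{-\beta(H-\varepsilon b_y)}$. All Dyson terms are nonnegative, so $Z_\varepsilon\ge\beta\varepsilon m_yZ$.

Now conjugate by $\exp\sum_j\theta_jn_j$. This multiplies $b_i^\dagger b_j$ by $e^{\theta_i-\theta_j}$ and turns $\varepsilon b_y$ into $\delta t\,b_y$. The original sources are unchanged, because $\theta_j=0$ wherever $h_j\neq0$. The Hermitian part $H^+$ of the resulting operator has hoppings $t_{ij}\cosh(\theta_i-\theta_j)$ and an extra source $\delta t/2$ at $y$. Thus $H^+\in\mathcal A(t')$.

For Hermitian matrices $X$ and $Y$, the Trotter formula and Hölder's inequality give $|\mathrm{Tr}\,e^{X+iY}|\le\mathrm{Tr}\,e^X$. We apply this at finite $M$, as in Lemma 2, and let $M\to\infty$. This gives $Z_\varepsilon\le Z^+\equiv\mathrm{Tr}\,e^{-\beta H^+}$. By Eq. (4), Lemma 1, the inequality $\cosh u-1\le\frac12u^2\cosh u$, and Eq. (18),

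$$
\ln\frac{Z^+}{Z}\le2\beta tn_*'\sum_{\langle ij\rangle}\big[\cosh(\theta_i-\theta_j)-1\big]+C\le2\pi\beta t'n_*'\kappa^2\ln R+C=\frac\kappa2\ln R+C .
$$

Since $\varepsilon=\delta t(R/R_0)^\kappa$, we conclude that $m_y\le CR^{-\kappa/2}$. Finally, $\kappa/2=\eta_*(t')\ge\eta$. ∎

## V. Convergence Analysis

### A. Cutting a square out of the lattice

We now prove Theorem 2. For bounded $r$ it follows from Lemma 3, so take $r\ge2\ell+4$. Choose $t'>t$ and $\eta'$ with $\eta<\eta'<\eta_*(t')$, and let $\delta$ be the corresponding slack.

Consider a path $H_s$ in $\mathcal A(t')$ along which only hoppings and sources vary, and which has no sources in $Q_{r-1}$. With a dot denoting $d/ds$, suppose that

$$
|\dot h_j|+\sum_i|\dot t_{ij}|\le\gamma(s)\,h_j\quad\text{for all }j . \tag{19}
$$

The derivative of $\langle O\rangle$ is

$$
\frac{d\langle O\rangle}{ds}=-\int_0^\beta d\tau\,\big[\langle\dot H(\tau)O\rangle-\langle\dot H\rangle\langle O\rangle\big]. \tag{20}
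$$

Let $A$ be the list of labels in $O$, and let $y(a)$ be the site of label $a$. Apply Eq. (15) to each term of $\dot H$, and then use Eqs. (19) and (17):

$$
\begin{aligned}
\Big|\frac{d\langle O\rangle}{ds}\Big|&\le C\sum_{a\in A}\sum_j\Big(|\dot h_j|+\sum_i|\dot t_{ij}|\Big)\int_0^\beta d\tau\,\big[D_{a,(j,\tau,+)}+D_{a,(j,\tau,-)}\big]\\
&\le C\gamma(s)\sum_{a\in A}m_{y(a)}\;\le\;C\gamma(s)\,r^{-\eta'} .
\end{aligned} \tag{21}
$$

The last step is Lemma 4 for the class $\mathcal A(t')$, with $R=r-1-\ell\ge r/2$. We now deform the Hamiltonian in three steps.

*Step 1: add sources on a ring.* Add $s\delta t$ to $h_j$ on all sites with $|j-x|_\infty=r$ or $r+1$, and let $s$ run from 0 to 1. Equation (19) holds with $\gamma=1/s$. There are at most $24r$ such sites, so Eq. (20) and the moment bound in Lemma 3 also bound the derivative by $Cr$. We use this second bound for $s<r^{-1-\eta'}$ and Eq. (21) for larger $s$. The total change in $\langle O\rangle$ is at most $Cr^{-\eta'}(1+\ln r)$.

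*Step 2: cut the bonds.* Reduce all hoppings between $Q_r$ and its complement linearly to zero. Both ends of each such bond carry a source of at least $\delta t$, and each site has at most two such bonds. So $\gamma=2/\delta$, and the change is at most $Cr^{-\eta'}$. The square is now decoupled, and the exterior cancels from $\langle O\rangle$.

*Step 3: match the sources.* Apply steps 1 and 2 to both $H$ and $H'$. The two resulting Hamiltonians on $Q_r$ differ only in the sources on its outermost sites. These sources lie between $\delta t$ and $\delta t+4t\sqrt{n_*}$. The straight path between the two Hamiltonians stays in $\mathcal A(t')$ and has $\gamma=4\sqrt{n_*}/\delta$. The change is again at most $Cr^{-\eta'}$.

Adding the changes and using $\eta<\eta'$ proves Eq. (12). ∎

The proof uses nothing about the lattice beyond $Q_{r+1}$ except that each site has at most four neighbors. It therefore also covers periodic boundary conditions.

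### B. Truncating the series

We next prove Theorem 1. Expanding $V_{ij}$ shows that $H_r(\lambda)$ has the form of Eq. (1) on $Q_r$, plus a constant. Its hoppings, sources and constant are, respectively,

$$
\lambda t_{ij},\qquad \phi_j-\lambda\sum_{i\in Q_r}t_{ij}\psi_i,\qquad -2\lambda\sum_{\langle ij\rangle\subset Q_r}t_{ij}\psi_i\psi_j . \tag{22}
$$

At $\lambda=1$ the source is $\sum_{i\notin Q_r}t_{ij}\psi_i$, which vanishes in $Q_{r-1}$. Apart from its constant, $H_r(1)$ lies in $\mathcal A(t)$ and has the same $U_j$, $\mu_j$ and $t_{ij}$ as $H$ in $Q_r$. Theorem 2 gives

$$
\big|\langle O\rangle_{H_r(1)}-\langle O\rangle_H\big|\le Cr^{-\eta}. \tag{23}
$$

It remains to bound the terms omitted from Eq. (10). Both traces are entire functions of $\lambda$. For complex $|\lambda|\le2$, the three quantities in Eq. (22) have moduli at most $2t$, $12t\sqrt{n_*}$ and $8tn_*|Q_r|$.

Let $\bar H$ have hoppings $2t$, sources $12t\sqrt{n_*}$, and the same diagonal part. Then $\bar H\in\mathcal A(5t)$. Comparing the Dyson series term by term, and using Lemma 3 for $\bar H$, bounds both traces by

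$$Ce^{8\beta tn_*|Q_r|}\,\mathrm{Tr}\,e^{-\beta\bar H}.$$

Each atomic partition function is at most $\sum_ne^{-\beta[Un(n-1)/2-\mu n]}$. Comparing $\bar H$ with its diagonal part by Eq. (4), and using Lemma 1, gives $\ln\mathrm{Tr}\,e^{-\beta\bar H}\le C|Q_r|$. Since $|Q_r|\le9r^2$, Cauchy's estimate on the circle $|\lambda|=2$ yields

$$
|W_l|,\ |Z_l|\le Ce^{c_1r^2}\,2^{-l} \tag{24}
$$

for some constant $c_1>0$.

Take $c=2c_1/\ln2$. For $N\ge cr^2$, the omitted parts of the numerator and denominator are then at most $Ce^{-c_1r^2}$. The full denominator is at least 1, because the empty lattice contributes 1 to the Dyson series and the constant in Eq. (22) is nonpositive at $\lambda=1$. The full ratio is bounded by Lemma 3. So for $r\ge r_0$ the truncated denominator exceeds $1/2$, and $O^{[N,r]}$ differs from $\langle O\rangle_{H_r(1)}$ by at most $Ce^{-c_1r^2}$. Together with Eq. (23), this proves Eq. (11). ∎

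### C. Comparison with the homogeneous system and the LDA

Let $H\in\mathcal A(t)$ have no sources. Let $H'\in\mathcal A(t)$ have the same sites in $Q_r$, with parameters there that differ from those of $H$ by at most $\Delta$. Then

$$
\big|\langle O\rangle_H-\langle O\rangle_{H'}\big|\le C\,(r^{-\eta}+\Delta r^2). \tag{25}
$$

To see this, form $H''$ from $H'$ by giving it the parameters of $H$ inside $Q_r$. It lies in $\mathcal A(t)$, and Theorem 2 compares it with $H$. Along the straight path from $H''$ to $H'$, Eq. (20) and Lemma 3 bound the derivative by $C\Delta r^2$.

For the homogeneous model without sources, Theorem 2 shows that all local averages have a thermodynamic limit. The limit does not depend on the shape of the lattice, or on whether the boundaries are open or periodic. Taking $r\sim\Delta^{-1/(2+\eta)}$ in Eq. (25) shows that the limit is Hölder continuous in $\mu$, $t$ and $U$, with exponent $\eta/(2+\eta)$. The same holds in $T$, since changing $T$ is equivalent to rescaling the other parameters. Here one enlarges the class slightly so that it contains nearby parameters. In particular, the homogeneous density $n_{\rm hom}(\mu,T)$ has no jumps.

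In the trap, fix $K$ and take a site with $|x|\le Kr_d$. Suppose $r_d\ge1$ and that $\Lambda$ contains the disk of radius $(K+2)r_d$. For $r\le r_d$, the chemical potential varies across $Q_r$ by at most $C_Kr/r_d$. Taking $r\sim r_d^{1/(3+\eta)}$ in Eq. (25) gives

$$
\big|\langle n_x\rangle-n_{\rm hom}(\mu_x,T)\big|\le C_K\,r_d^{-\eta/(3+\eta)}. \tag{26}
$$

Reference [5] found that the LDA can misjudge the mean-field order parameter because of the proximity effect. Equation (26) shows that the LDA for the exact density nevertheless becomes exact at each site of a wide trap, including the boundaries between rings.

### D. Comparison with results for hard-core bosons

The constants in Theorem 2 do not depend on the individual $U_j\ge U$, so we may let all $U_j\to\infty$. This removes from the Dyson series every path that spends a positive time at multiple occupancy. Normal-ordered averages therefore tend to those of hard-core bosons. Moreover, $n_*\to1$ as $U\to\infty$.

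Hence Eq. (12) holds for the isotropic spin-1/2 XY model on the square lattice, in any bounded transverse field, for every $\eta<T/(8\pi t)$. For this model, the uniqueness of the thermodynamic limit proved in Ref. [12] for the regime of exponential decay thus holds at all nonzero temperatures.

## VI. Entropy Per Particle

The entropy per particle serves as a thermometer, and Ref. [5] computed it to second order. Integrating over the strength of the hopping gives the exact formula

$$
S=\beta\langle H\rangle+\ln Z_{t=0}+\beta t\int_0^1ds\sum_{\langle ij\rangle}\langle b_i^\dagger b_j+b_j^\dagger b_i\rangle_{st}, \tag{27}
$$

where the last average is taken at hopping $st$. The term $\ln Z_{t=0}$ is an explicit sum over sites. Every other term is a sum of local averages in Hamiltonians of $\mathcal A(t)$ without sources. Define $S^{[N]}$ by replacing each of them by Eq. (10), with $r=\lfloor\sqrt{N/c}\rfloor$ and a fixed choice of $\psi$. Define $\mathcal N^{[N]}$ in the same way from the particle number $\mathcal N=\sum_j\langle n_j\rangle$.

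Suppose $r_d\ge1$, and that $\Lambda$ contains the disk of radius $r_d$ and lies inside the disk of radius $Kr_d$. Then $|\mu_j|\le|\mu|+tK^2$. By Lemma 3, $S$ and $\mathcal N$ are at most $C_Kr_d^2$. By Theorem 1, their errors are at most $C_Kr_d^2N^{-\eta/2}$.

We also need a lower bound on $\mathcal N$. The function $g_j$ of Lemma 1 is log-convex, so

$$
T\ln\Big(1+\frac1{\nu_j}\Big)\le\frac{g_j'(\beta)}{g_j(\beta)}=\frac{\langle b_j[H,b_j^\dagger]\rangle}{\nu_j+1}\le U\langle n_j(n_j+1)\rangle+|\mu_j| .
$$

Here we dropped the hopping term, which is nonpositive. For $|j|\le r_d$ the right side is bounded, so $\nu_j$ is bounded below. Thus $\mathcal N\ge r_d^2/C$. For $N$ above a threshold that does not depend on $r_d$, we obtain

$$
\Big|\frac{S^{[N]}}{\mathcal N^{[N]}}-\frac S{\mathcal N}\Big|\le C_K\,N^{-\eta/2}. \tag{28}
$$

The temperature calibration curves therefore converge uniformly in the size of the trap.

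## VII. Conclusion

We have shown that the strong-coupling expansion about the mean-field solution, summed as in Eq. (10), converges to the exact local averages of the two-dimensional Bose Hubbard model. The result holds at every nonzero temperature and every $t/U$, at each site, and uniformly in the size of the trap. It rests on a locality bound that needs neither a gap nor exponential decay of correlations.

The proof does not cover $T=0$ or three-dimensional superfluids, because Lemma 4 is not available there. It does not establish convergence of the series obtained by expanding the ratio (10) again in $\lambda$. The exponent $\eta_*$ comes from the slow decay of the phase, and we expect the density itself to converge much faster. Proving a faster rate, with constants small enough for numerical use, remains open.

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

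[2] D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. **81**, 3108 (1998).

[3] N. Gemelke, X. Zhang, C.-L. Hung, and C. Chin, Nature **460**, 995 (2009); J. F. Sherson *et al.*, Nature **467**, 68 (2010).

[4] J. K. Freericks, H. R. Krishnamurthy, Y. Kato, N. Kawashima, and N. Trivedi, Phys. Rev. A **79**, 053631 (2009).

[5] M. Gupta, H. R. Krishnamurthy, and J. K. Freericks, Phys. Rev. A **88**, 053636 (2013); arXiv:1308.4112.

[6] F. T. Sant'Ana, A. Pelster, and F. E. A. dos Santos, arXiv:1906.09661.

[7] D.-S. Lühmann, Phys. Rev. A **87**, 043619 (2013).

[8] D. Ueltschi, J. Stat. Phys. **95**, 693 (1999).

[9] X.-H. Tong, T. Kuwahara, and Z. Gong, arXiv:2411.10759; X.-H. Tong and T. Kuwahara, arXiv:2509.25572.

[10] R. Fernández, J. Fröhlich, and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[11] S. Becker, C. Rouzé, and R. Salzmann, arXiv:2604.06077.

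[12] L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706, Theorem 2.9 and Eq. (2.41).

[13] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[14] B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605; D. Wei, arXiv:2609.26802.

[15] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981); J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[16] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011); arXiv:0911.3569.

[17] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[18] J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972); C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[19] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[20] J. Carrasquilla and M. Rigol, arXiv:1205.6484; P. Stachura, W. Pusz, and J. Wojtkiewicz, arXiv:1908.09188.

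[21] J. L. Lebowitz and A. Martin-Löf, Commun. Math. Phys. **25**, 276 (1972); J. Bricmont, J. R. Fontaine, and L. J. Landau, Commun. Math. Phys. **56**, 281 (1977).
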